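# Unique Ergodicity of Quantum Fractal Eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Shnirelman theorem, with no exceptional states, for a family of open baker maps with the standard Fourier quantization and a smooth kick independent of $\hbar$. For almost every kick in an explicit family, and along an explicit sequence $\hbar\to0$, all the longest-lived eigenstates decay at the classical rate and their Husimi functions converge to the natural measure of the strange repeller.

---

In a closed ergodic system, the classical dynamics determines the limiting shape of almost all eigenstates: by the Shnirelman theorem they spread uniformly over the energy surface [1]. The proof uses the orthogonality of the eigenstates and the invariance of one distinguished measure. Absorption destroys both. The evolution operator is no longer normal, and the classical system has many conditionally invariant measures with the same decay rate.

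Casati, Maspero and Shepelyansky [2] studied this problem numerically for the kicked rotator with absorbing boundaries. They found that the smallest decay rate $\Gamma_{\min}$ approaches the classical escape rate $\gamma_c$, and that eigenstates with $\Gamma\approx\gamma_c$ reproduce the classical fractal density. They conjectured an analogue of the Shnirelman theorem for these states. They also observed scars in the states with $\Gamma=\Gamma_{\min}$.

It was later shown that limits of long-lived eigenstates lie on the unstable manifolds of the repeller and are conditionally invariant [3,4]. These properties do not identify the limit. Uniqueness was proved for the Walsh quantization of an open baker map at the two edges of its spectrum. It fails for that model in the bulk of the spectrum, which contains $\gamma_c$ [5]. Limit measures for all decay rates have been proposed from local random vector models and tested numerically [6,7]. To our knowledge, the conjecture of [2] has not been established for any open map with a fractal repeller and Fourier quantization.

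In this paper we prove it for a family of such maps, whose repellers can have dimension arbitrarily close to two. The conclusion holds for *every* eigenstate in the leading band, including those with $\Gamma=\Gamma_{\min}$. The classical map is smooth on each branch and is fixed as $\hbar\to0$. No noise is added to the quantum evolution.

We use the open baker map of Dyatlov and Jin [8], preceded by a kick. Fix integers $q\ge2$ and $m\ge m_0$, where $m_0$ is a large absolute constant. Put $M=mq$, $A=\{1,\dots,q\}$ and $e(x)=e^{2\pi ix}$. For a word $w\in A^n$ write

$$w(y)=\sum_{j=1}^n w_jM^{-j}+yM^{-n},\qquad \xi_w=\frac1q\sum_{j=1}^n w_jM^j .$$

Let $K=\{\sum_{j\ge1}a_jM^{-j}:a_j\in A\}$, a Cantor set of dimension $\delta=\ln q/\ln M$. Fix an absorption profile $\chi\in C_c^\infty((0,1);[0,1])$ equal to $1$ on $[1/(2M),1/2]$. Call a real function $g\in C^\infty[0,1]$ an *admissible kick* if $\sup|g'|<1/(4M)$ and all derivatives of $g$ of positive order vanish on $K$.

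Take $N=mM^k$, $\hbar=1/(2\pi N)$ and $N'=N/M$. The Hilbert space is spanned by $e(nx)$, $0\le n<N$, in $L^2(\mathbb R/\mathbb Z)$, and the momentum is $\eta=n/N$. The evolution operator is

$$Uu(x)=M^{-1/2}\sum_{a\in A}\sum_{n=0}^{N'-1}\chi\Big(\frac n{N'}\Big)e\big((aN'+n)x\big)\,\frac1{N'}\sum_{j=0}^{N'-1}e\Big(-\frac{nj}{N'}\Big)h_a\Big(\frac j{N'}\Big),\tag{1}$$

where

$$h_a(x)=\chi(x)\,e\Big(Ng\Big(\frac{x+a}M\Big)\Big)\,u\Big(\frac{x+a}M\Big).$$

In the position basis, $U$ is the matrix of [8] multiplied by the diagonal matrix $e(Ng(j/N))$. Thus $\|U\|\le1$. An eigenvalue $\lambda$ has decay rate $\Gamma=-\ln|\lambda|^2$.

The classical dynamics has the branches

$$\kappa_a(y,\eta)=\Big(My-a,\ \frac{\eta+g'(y)+a}M\Big),\qquad \frac aM<y<\frac{a+1}M .\tag{2}$$

Its repeller is $K\times K$, its Lyapunov exponent is $\Lambda=\ln M$, and its escape rate is $\gamma_c=\ln m$. Given $a_1,a_2,\ldots\in A$, put $y_0=x$ and $y_i=(y_{i-1}+a_i)/M$. The unstable manifolds are the curves

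$$\eta_{\mathbf a}(x)=\sum_{i\ge1}M^{-i}\big(a_i+g'(y_i)\big).$$

The *natural measure* $\mu_c$ is the law of $(x,\eta_{\mathbf a}(x))$ when $x$ has density $\chi^2/\int\chi^2$ and the $a_i$ are independent and uniform. It is the normalized long-time limit of the uniform density on the strip $1/M\le\eta\le(q+1)/M$. Its dimension is $1+\delta=2-\gamma_c/\Lambda$, as in [2], and tends to $2$ as $q\to\infty$.

We first describe the band of states to which our main result applies. Bands of this kind were observed and conjectured in [8] for alphabets with a similar orthogonality property.

**Theorem 1.** *For every admissible kick and all large $k$, the operator $U$ has exactly $q^k=(N/m)^\delta$ eigenvalues with $\Gamma\le\gamma_c+1$, counted with multiplicity. All of them satisfy $|\Gamma-\gamma_c|\le CN^{-\alpha}$ for some $\alpha>0$.*

Now let $g_0$ be any admissible kick, for example $g_0=0$, and put

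$$g(x)=g_0(x)+\sum_{n\ge n_0}M^{-n^2}\sum_{w\in A^n}t_w\,\chi\big(M^n(x-w(0))\big),\tag{3}$$

with $t_w$ independent and uniform in $[0,1]$. The series converges in $C^\infty$, and each term is locally constant near $K$. We take $n_0$ so large that $g$ is admissible for all $t$. Increasing $n_0$ makes $g-g_0$ arbitrarily small in $C^\infty$. The numbers $t_w$ are drawn once and are used for every $N$.

**Theorem 2.** *For almost every $t$, the following holds for all continuous functions $\phi$ on phase space:*

$$\sup_u\Big|\int\phi\,dH_u-\int\phi\,d\mu_c\Big|\longrightarrow0\qquad(k\to\infty).$$

*Here $u$ ranges over all normalized eigenstates of $U$ with $\Gamma\le\gamma_c+1$, and $H_u$ is the Husimi measure of $u$.*

The proof has two parts. We first show that on the leading band the dynamics is a shift on $k$ digits which conserves a positive quadratic form up to an exponentially small error. We then show that the phases produced by (3) force the digits of every eigenstate to be locally equidistributed.

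Throughout, $\varepsilon=m^{-1/2}$, $\rho=1/\varepsilon$, $s=\lfloor k/4\rfloor$, and $k$ is large. Constants multiplying $\varepsilon$ are absolute. Other constants may depend on the fixed data, but not on $k$. We will use the fact that the matrices

$$F_n=\big(q^{-n/2}e(\xi_b\,w(0))\big)_{w,b\in A^n}$$

are unitary, which is the orthogonality mechanism of Jorgensen and Pedersen [9]. Indeed, the scalar product of columns $b\ne b'$ is $\prod_i q^{-1}\sum_{a\in A}e(a(\xi_b-\xi_{b'})M^{-i})$. At the first index $i$ with $b_i\ne b_i'$ we have $(\xi_b-\xi_{b'})M^{-i}\in(b_i-b_i')/q+\mathbb Z$, so that factor vanishes.

We begin by removing the discretization. The range of $U$ lies in $Y=\operatorname{span}\{e(lx):N'\le l<(q+1)N'\}$, so we restrict $U$ to $Y$. Define

$$\mathcal Uu(x)=M^{-1/2}\sum_{a\in A}e(aN'x)h_a(x).$$

For $u\in Y$ we claim that

$$U^nu=\mathcal U^nu+O(N^{-\infty})\|u\|\quad\text{uniformly on }[0,1],\qquad n\le k.\tag{4}$$

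It suffices to consider $u=e(lx)$. The local frequency of $h_a$ is $N'(g'+l/N)$, which lies in $N'[3/(4M),(q+2)/M]$. By integration by parts, its Fourier coefficient of index $r$ is $O((N+|r|)^{-\infty})$ unless $r/N'\in[1/(2M),1/2]$. Poisson summation in (1) then gives (4) for one step. We can iterate, since $U$ preserves $Y$ and $\mathcal U$ has norm at most $M$ in the supremum norm.

Explicitly, with $a_i=w_{k+1-i}$,

$$\mathcal U^ku(x)=M^{-k/2}\chi(x)\sum_{w\in A^k}e(NS_w(x))\,u(w(x)),\qquad S_w=\sum_{i=1}^k\Big(\frac{a_iy_{i-1}}M+g(y_i)\Big).\tag{5}$$

Next we magnify the state near $K$. For each $v\in A^s$ choose $x_v\in K$ with leading digits $v$. Since $g$ is flat on $K$,

$$e(Ng(x))=e(Ng(x_v))+O(N^{-\infty})\quad\text{when }|x-x_v|\le CM^{-s}.\tag{6}$$

For $w\in A^k$ put $D_j(w)=e(Ng(x_{w_j\dots w_{j+s-1}}))$ and $\Delta=D_1\cdots D_{2s}$. Let $X$ be the Hilbert space of functions

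$$f(w;y)=\sum_{n\ge0}f_n(w)\frac{(2\pi iy)^n}{n!},\qquad f_n\in\ell^2(A^k),\qquad\|f\|^2=\sum_n\rho^{-2n}\|f_n\|^2 .$$

We call $f_n$ the coefficients of $f$. Let $E$ keep only $f_0$, and let $Q_n$ keep the coefficients of order less than $n$. Define

$$Ju(w;y)=\Delta(w)\,u(w(y)),$$

$$Lf(v;y)=q^{-1/2}\sum_{a\in A}e\Big(\frac{a(v_k+y)}q\Big)D_{2s+1}(w)\,f\Big(w;\frac{v_k+y}M\Big),\qquad w=(a,v_1,\dots,v_{k-1}).\tag{7}$$

For $u\in Y$, the function $Ju$ has frequencies in $[0,2]$, so $\|J\|\le N^C$. Write $\widetilde U=m^{1/2}U$.

**Lemma 1.** *We have $J\widetilde U=LJ+O(N^{-\infty})$. There is also a map $J':X\to Y$ with $\|J'\|\le N^C$ and $\widetilde U^k=J'J+O(N^{-\infty})$.*

*Proof.* With $v,w$ as in (7),

$$\frac{v(y)+a}M=w\Big(\frac{v_k+y}M\Big),\qquad aN'v(y)\equiv\frac{a(v_k+y)}q \pmod 1,\qquad \Delta(v)D_1(w)=D_{2s+1}(w)\Delta(w).$$

Let $\|u\|=1$. By (4) and (6), the function $d(y)=(J\widetilde Uu-LJu)(v;y)$ is $O(N^{-\infty})$ for real $|y|\le N^{1/2}$. It is an exponential sum with frequencies in $[0,2]$, bounded by $N^C$ on the real line.

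Choose $\beta\in C_c^\infty(-3,3)$ equal to $1$ on $[0,2]$. The $n$th coefficient of $d$ is the integral of $d$ against $\int\zeta^n\beta(\zeta)e(-\zeta y)\,d\zeta$. This kernel is bounded by $C_l4^n(1+|y|)^{-l}$ for every $l$. Hence the coefficient is $4^nO(N^{-\infty})$, and the first claim follows because $\rho>4$.

For the second claim, replace $u(w(x))$ by $\Delta(w)^{-1}f(w;x)$ in (5), multiply by $m^{k/2}$, and project orthogonally onto $Y$. This defines $J'f$, and (4) gives the claim. ∎

Let $W\psi=EL\psi$ for $\psi\in\ell^2(A^k)$. By (7), $W$ is unitary. Apart from the phase $D_{2s+1}$, it is a Walsh-type shift as in [5]. The operator $L$ is close to $WE$:

$$\|L-WE\|\le C\varepsilon,\qquad \|L(1-Q_n)\|\le4(7\varepsilon)^n\quad(n\ge1).\tag{8}$$

To see this, let $Z_j$ denote multiplication by the $j$th digit. For $f=\psi\,(2\pi iy)^l/l!$,

$$Lf=\sum_{i+j=l}\frac{(2\pi \mathrm{i}Z_k/M)^j}{j!\,M^i}\,\frac{(2\pi \mathrm{i}y)^i}{i!}\,W e(yZ_1/q)\psi .$$

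The product of the last factors has norm at most $\sum_n\binom ni\rho^{-n}\|\psi\|\le2(2\varepsilon)^i\|\psi\|$. Since $\|Z_k/M\|\le\varepsilon^2$, we obtain $\|Lf\|\le2(7\varepsilon)^l\|f\|$. For $l=0$ we have $\|L\psi-W\psi\|\le2\varepsilon\|\psi\|$. Summing over $l$ proves (8).

The error in (8) does not tend to zero with $k$. Nevertheless $L$ is almost an isometry for a suitable form. Consider power series $T(\zeta)=\sum T_n\zeta^n$ with values in operators on $\ell^2(A^k)$, normed by $|T|=\sum\|T_n\|(2\rho)^n$. Associate with $T$ the sesquilinear form determined by

$$\langle T\rangle\big(\psi\,e(\zeta y),\psi'e(\zeta'y)\big)=\langle T(\zeta-\zeta')\psi,\psi'\rangle,\qquad\zeta,\zeta'\in[0,2].$$

These exponentials span a dense subspace of $X$. Expanding $(\zeta-\zeta')^n$ shows that the form has norm at most $|T|$. We abbreviate $\langle T\rangle(f,f)$ to $\langle T\rangle(f)$. In particular, $\langle1\rangle(f)=\|Ef\|^2$.

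Suppose that $T$ acts only on the first $j<2s$ digits. Apply (7) to exponentials and sum over $v_k$. The phase $D_{2s+1}$ cancels, and we get

$$\langle T\rangle(Lf,Lf')=\langle\Phi T\rangle(f,f').\tag{9}$$

Here $\Phi T$ acts on the first $j+1$ digits. As a block matrix in the first digit,

$$(\Phi T)(\zeta)_{a'a}=\mathcal M(\zeta)_{a'a}\,T\Big(\frac{a-a'}q+\frac\zeta M\Big),\qquad \mathcal M(\zeta)=F_1^*\operatorname{diag}_{b\in A}\big(e(b\zeta/M)\big)F_1 .$$

Identity factors on the remaining digits will be left implicit.

**Lemma 2.** *There is $\theta\le C\varepsilon$ such that*

$$|\Phi^nT-\Phi^n1\otimes T(0)|\le\theta^n|T|,\qquad |\Phi^{n'}1-\Phi^n1|\le C\theta^n\quad(n'\ge n).\tag{10}$$

*The nonnegative form $G=\langle\Phi^s1\rangle$, for which $G(f)=\|EL^sf\|^2$, is uniformly bounded. Moreover,*

$$|G(Lf,Lf')-G(f,f')|\le C\theta^s\|f\|\|f'\|,\qquad \|L^n\|\le C\quad(n\le k^2).\tag{11}$$

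*All these bounds are uniform in the phases $D_{2s+1}$.*

*Proof.* We have $\mathcal M(0)=1$ and $|\mathcal M-1|\le e^{4\pi\varepsilon}-1$. Let $\partial$ multiply the $(a',a)$ entry of a $q\times q$ matrix by $(a-a')/q$. This is a commutator with $\operatorname{diag}(a/q)$, so $\|\partial\|\le2$ and $\partial1=0$. Therefore

$$\Phi T=1\otimes T(\zeta/M)+\sum_n\big[(\partial+\zeta/M)^n(\mathcal M-1)\big]\otimes T_n .$$

The sum vanishes at $\zeta=0$. Its norm is at most $|\mathcal M-1||T|$, because $2+2\rho/M\le2\rho$. Thus $\Phi$ preserves the series vanishing at zero and contracts them by the factor $\theta=M^{-1}+e^{4\pi\varepsilon}-1$.

For a constant operator $O$ we have $\Phi^nO=\Phi^n1\otimes O$. This proves the first bound in (10). Applying it to $T=\Phi1=\mathcal M$ and summing gives the second. The boundedness of $G$ and the first bound in (11) follow from (9) and (10).

Finally, put $B_n=\max_{j\le n}\|L^j\|$. The preceding bounds give $\|EL^n\|^2\le C+Cn\theta^sB_{n-1}^2$. By (8), $\|(1-E)L^n\|\le C\varepsilon B_{n-1}$. Hence $\|L^n\|\le C+B_{n-1}/2$ for $n\le k^2$, and induction completes the proof. ∎

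We can now locate and count the eigenvalues.

*Proof of Theorem 1.* Let $\widetilde Uu=zu$, with $\|u\|=1$ and $1/2\le|z|\le m^{1/2}$. Lemma 1 gives $\|Ju\|\ge N^{-C}$. It also shows that $f=Ju/\|Ju\|$ satisfies $Lf=zf+O(N^{-\infty})$.

By (8), $\|(1-E)f\|\le C\varepsilon$, so $\|Ef\|\ge1/2$ and

$$G(f)=|z|^{2s}\|Ef\|^2+O(N^{-\infty})\ge c\,4^{-s}.$$

Now (11) gives $\big||z|^2-1\big|\le C(4\theta)^s$. This proves the estimate on $\Gamma$. For later use we record that

$$Lf=zf+O(N^{-\infty}),\qquad |z|^n=1+o(1)\quad(n\le k^2),\qquad G(f)\ge1/5 .\tag{12}$$

The operator $WE$ is normal. By (8), the resolvent of $L$ is therefore bounded on the circles $|z|=1/2$ and $|z|=2$. Its spectral projector $\mathcal P$ for the annulus between them satisfies $\|\mathcal P-E\|\le C\varepsilon$ and has rank $q^k$. On both circles,

$$(z-\widetilde U)^{-1}=\sum_{n<k}z^{-n-1}\widetilde U^n+z^{-k}J'(z-L)^{-1}J+O(N^{-\infty}).$$

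To check this, multiply the two explicit terms on the right by $z-\widetilde U$ and use Lemma 1. Contour integration shows that the corresponding projector $\mathcal P_U$ of $\widetilde U$ is $O(N^{-\infty})$-close to an operator of rank at most $q^k$. So its rank is at most $q^k$.

The polynomial resolvent bound and Lemma 1 also give $J\mathcal P_U=\mathcal PJ+O(N^{-\infty})$. For $\psi\in\ell^2(A^k)$ put

$$u_\psi=q^{-k/2}\sum_w\psi(w)e(\xi_wx)\in Y.$$

The $n$th coefficient of $Ju_\psi$ is $\Delta F_k\operatorname{diag}(\xi_wM^{-k})^n\psi$. It has norm $\|\psi\|$ for $n=0$, and at most $2^n\|\psi\|$ in general. Hence $\|\mathcal PJu_\psi\|\ge\|\psi\|/2$. The map $\psi\mapsto\mathcal P_Uu_\psi$ is therefore injective, and the rank is exactly $q^k$. ∎

We turn to the shape of the eigenstates. Put $R=\lfloor\sqrt k\rfloor$ and condition on all $t_w$ with $|w|\ne R$. Since $NM^{-R^2}$ is a positive integer, the variables

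$$\omega_w=e(NM^{-R^2}t_w),\qquad w\in A^R,$$

are independent and uniform on the circle. The phase $D_{2s+1}$ is a fixed phase times $\omega_w$, where $w$ consists of the digits $2s+1,\dots,2s+R$. Thus $L$ is linear in $\omega$.

The same variables occur at every time step. We separate one occurrence from the others by the following inequality. Combining decoupling with matrix Khintchine inequalities is a known method [10]. The version below loses only a power of the degree.

**Lemma 3.** *Let $A_w(\omega)$ be homogeneous polynomials of degree $n\ge2$ in $\omega$, with matrix coefficients of size at most $d$. Suppose that $A_w$ is divisible by $\omega_w$. Put*

$$\nu=\Big\|\sum_wA_w^*A_w\Big\|+\Big\|\sum_wA_wA_w^*\Big\|.$$

*Then $\mathbb E\|\sum_wA_w\|^2\le Cn^2\ln^2(2d)\,\mathbb E\nu$.*

*Proof.* Put $r=1-1/n$. Let $\tau_w$ be independent points of the circle, independent of $\omega$, distributed according to the Poisson kernel, so that $\mathbb E\tau_w^j=r^{|j|}$. Put $\omega'_w=\omega_w\tau_w$. Then $\omega'$ has the law of $\omega$ and is independent of $\tau$.

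Checking each monomial, and using divisibility, gives

$$\mathbb E\big[(\bar\tau_w-r)A_w(\omega')\mid\omega\big]=(r^{n-1}-r^{n+1})A_w(\omega).$$

The scalar factor is at least $1/(3n)$. By Jensen's inequality it suffices to bound $\sum_w(\bar\tau_w-r)A_w(\omega')$. Given $\omega'$, its coefficients are independent, centered and bounded by $2$. For such coefficients, Theorem I of [11] bounds the expected squared norm by $C\ln^2(2d)\,\nu(\omega')$. ∎

Call the digits $s+1,\dots,s+R$ the *block*. Let $\Pi_w$ project onto the value $w\in A^R$ of the block. Let $P\ne0$ be any nonrandom orthogonal projector on $\ell^2(A^R)$, acting on the block, and put

$$p=q^{-R}\operatorname{rank}P,\qquad V=L^k .$$

Write $B^{(n)}$ for an operator $B$ acting on digits $n+1,\dots,n+R$. By (7),

$$LB^{(n)}=B^{(n-1)}L\qquad(1\le n\le k-R),\tag{13}$$

provided that $B$ is diagonal or $n+R\le2s$. In particular, $\Pi_wV=L^s\Pi_w^{(2s)}L^{k-s}$ is divisible by $\omega_w$.

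**Lemma 4.** *For every $\omega$,*

$$\|\Pi_wV\Pi_v\|^2\le Cq^{-R},\qquad\sum_w\|\Pi_wVP\|^2\le C\operatorname{rank}P .\tag{14}$$

*Proof.* By (13),

$$\Pi_wVP=L^{k-R-s}\big[\Pi_w^{(k-R)}L^RP^{(0)}\big]L^s .$$

By (11), we need only estimate the bracket. Iterating (7) gives, for $v\in A^{k-R}$ and $w\in A^R$,

$$L^Rf(vw;y)=D'(v)\,q^{-R/2}\sum_{b\in A^R}e\big(\xi_bw(y)\big)f\big(bv;w(y)\big),\qquad|D'|=1 .$$

The coefficients of $q^{-R/2}e(\xi_bw(y))$ are

$$\sigma_{w,n}(b)=q^{-R/2}e(\xi_bw(0))(\xi_bM^{-R})^n,\qquad 0<\xi_bM^{-R}\le2 .$$

Replacing $f$ by $P^{(0)}f$ replaces $\sigma_{w,n}$ by $P^{\mathsf T}\sigma_{w,n}$. Put $\alpha_w^2=\sum_n9^{-n}\|P^{\mathsf T}\sigma_{w,n}\|^2$.

The $n$th coefficient of $y\mapsto f(\cdot\,;w(y))$ has norm at most $(\rho M^{-R})^ne^{2\pi\rho w(0)}\|f\|\le C\|f\|$. By the Leibniz rule, the bracket applied to $f$ has $n$th coefficient bounded by $C4^n\alpha_w\|f\|$. Hence the bracket has norm at most $C\alpha_w$.

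Unitarity of $F_R$ gives $\sum_w\|P^{\mathsf T}\sigma_{w,n}\|^2\le4^n\operatorname{rank}P$. So $\sum_w\alpha_w^2\le2\operatorname{rank}P$. If $P=\Pi_v$, then $\alpha_w^2\le2q^{-R}$ directly. ∎

The next estimate says that a small subspace of the block is almost orthogonal to its later images.

**Lemma 5.** *For each fixed $i\ge3$, we have $\mathbb E\|PV^iP\|^2\le C_ik^{4i}p$.*

*Proof.* We apply Lemma 3 to operators of degree $O_i(k)$ whose rightmost factors are $L$ and a block operator. Multiplying them on the right by $Q_k$ changes their sum by at most $Cq^R(7\varepsilon)^k$, by (8) and (11). It does not increase $\nu$. For fixed $\omega'$, the truncated operators act between spaces of dimension $e^{O(k)}$. Thus the proof of Lemma 3 gives

$$\mathbb E\Big\|\sum_wA_w\Big\|^2\le C_ik^4\,\mathbb E\nu+e^{-k}.\tag{15}$$

Note that $e^{-k}\le q^{-R}\le p$. We will repeatedly use $\|\sum_w\Pi_wB\Pi_w\|=\max_w\|\Pi_wB\Pi_w\|$. Put

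$$a_j=\max_v\|\Pi_vV^jP\|,\qquad b=\max_v\|PV\Pi_v\| .$$

For $j\ge2$ take $A_w=\bigoplus_v\Pi_vV\Pi_wV^{j-1}P$, whose sum has norm $a_j$. By (11) and (14),

$$\Big\|\sum_wA_w^*A_w\Big\|\le Cq^{-R},\qquad\Big\|\sum_wA_wA_w^*\Big\|\le Ca_{j-1}^2 .$$

When $j=2$, we bound the second norm instead by

$$\max_v\sum_w\|\Pi_vV\Pi_w\|^2\|\Pi_wVP\|^2\le Cp .$$

Induction using (15) gives $\mathbb Ea_j^2\le C_jk^{4(j-1)}p$ for $j\ge2$.

Next take $A_w=\bigoplus_vP\Pi_wV\Pi_v$, whose sum has norm $b$. Now $\|\sum A_wA_w^*\|\le Cq^{-R}$ and

$$\Big\|\sum_wA_w^*A_w\Big\|\le Cq^{-R}\sum_w\|P\Pi_w\|^2=Cp .$$

So $\mathbb Eb^2\le Ck^4p$.

Finally, $PV^iP=\sum_wPV\Pi_wV^{i-1}P$. For this decomposition $\nu\le C(b^2+a_{i-1}^2)$. A last application of (15) proves the lemma. ∎

**Lemma 6.** *Let $P=P_k$ be nonrandom block projectors with $p\le Ce^{-c\sqrt k}$. Almost surely, $G(Pf)\to0$ uniformly over all unit vectors $f$ arising in (12).*

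*Proof.* The bounds of Lemma 5 are summable in $k$ and uniform in the variables on which we conditioned. Hence, almost surely, $\|PV^iP\|\to0$ for every fixed $i\ge3$.

The form $G$ acts only on $y$ and the first $s$ digits. So $G(Ph,h')=G(h,Ph')$, and $G(Pf,f)=G(Pf)$. Denote this number by $\gamma$.

Fix $n$ and put $h_i=z^{-3ki}V^{3i}Pf$ for $0\le i<n$. From (11) and (12),

$$G(h_i,f)=\gamma+o(1),\qquad G(h_i)=\gamma+o(1).$$

For $i>i'$,

$$|G(h_i,h_{i'})|=|G(PV^{3(i-i')}Pf,f)|+o(1)=o(1).$$

Cauchy–Schwarz applied to $\sum_ih_i$ and $f$ gives $n^2\gamma^2\le n\gamma\,G(f)+o(1)$. Thus $\limsup\gamma\le C/n$, and $n$ is arbitrary. ∎

It remains to connect the digits with physical observables. We apply Lemma 6 to large-deviation projectors, in the spirit of the counting of atypical symbolic words in [12].

*Proof of Theorem 2.* Let $u$ be a normalized eigenstate in the band, with eigenvalue $\lambda$, and let $f=Ju/\|Ju\|$. Fix a real function $\varphi\in C^\infty[0,1]$ and put

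$$F=\varphi\chi^2,\qquad\widehat F(\zeta)=\int_0^1F(x)e(\zeta x)\,dx .$$

Insert $u=\lambda^{-k}U^ku$, (4) and (5) into $\int\varphi|u|^2$. Split each word as $w=bv$, with $b\in A^{2s}$.

We have $S_w'=\sum_{i\le k}M^{-i}(a_i+g'(y_i))$. Suppose that two words have different parts $v$, and that their sequences $(a_i)$ first differ at $i\le k-2s$. The derivative of their phase difference then has modulus at least $M^{-i}/2$, and its higher derivatives are $O(M^{-i})$. Each derivative of $u(w(x))$ is $O(N^{1/2})$, while $NM^{-i}\ge cN^{1/2}$. Repeated integration by parts shows that these pairs contribute $O(N^{-\infty})$ in total.

For the other pairs, (6) and the divisibility of $M$ by $q$ give

$$e(NS_{bv}(x))=e(\xi_bx)\,\Delta(bv)\,\vartheta_v(x)+O(N^{-\infty}),\qquad|\vartheta_v|=1 .$$

Consequently,

$$\int\varphi|u|^2dx=c_u\langle T_F\rangle(f)+O(N^{-\infty}),\qquad T_F(\zeta)_{b'b}=\widehat F(\xi_b-\xi_{b'}+\zeta),\tag{16}$$

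where $c_u=|\lambda|^{-2k}M^{-k}\|Ju\|^2$ does not depend on $\varphi$.

Fix $j$, and let $T^{[j]}$ be given by the same formula with $b,b'\in A^j$. The $\xi_b$ are distinct integers, and $|\xi_b-\xi_{b'}|\ge M^j$ whenever $b,b'$ differ beyond the $j$th digit. Also $|\widehat F(l+\zeta)|\le C(1+l^2)^{-1}$ for real $l$ and $|\zeta|\le4\rho$. The Schur test and Cauchy's estimates give

$$|T_F-T^{[j]}|\le CM^{-j}.\tag{17}$$

The matrix $O=T^{[j]}(0)$ is Hermitian, is independent of $k$ and $g$, and has normalized trace $\int F$. Let $O_n$ denote $O$ acting on digits $n+1,\dots,n+j$. For $s\le n\le s+R-j$, equations (12), (9) and (10) give, uniformly in $n$,

$$\langle T^{[j]}\rangle(f)=\langle T^{[j]}\rangle(L^nf)+o(1)=\langle\Phi^nT^{[j]}\rangle(f)+o(1)=G(O_nf,f)+o(1).\tag{18}$$

Let $\overline O$ be the average of the operators $O_{s+ij}$ for $0\le i<\lfloor R/j\rfloor$. They act on disjoint groups of digits in the block. With respect to the normalized trace, they are therefore independent bounded variables with mean $\int F$.

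For $\epsilon_1>0$, let $P$ be the spectral projector onto $|\overline O-\int F|>\epsilon_1$. Hoeffding's inequality gives $p\le2e^{-cR}$, with $c>0$ depending on $F,j,\epsilon_1$. The operator representing $G$ is nonnegative and commutes with all block operators. Hence

$$\Big|G(\overline Of,f)-G(f)\int F\Big|\le\epsilon_1G(f)+C\,G(Pf).$$

The last term tends to zero almost surely, by Lemma 6. We intersect these events over all $j$, all rational $\epsilon_1$, and a countable uniformly dense family of functions $\varphi$ containing $1$. Combining the last estimate with (17) and (18), and then letting $\epsilon_1\to0$ and $j\to\infty$, we obtain

$$\langle T_F\rangle(f)=G(f)\int F+o(1),$$

uniformly in $u$. Taking $\varphi=1$ in (16) gives $c_uG(f)\to1/\int\chi^2$. Therefore

$$|u(x)|^2dx\ \longrightarrow\ \frac{\chi(x)^2dx}{\int\chi^2}\quad\text{weakly, uniformly over the band.}\tag{19}$$

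Now let $\mu$ be a weak limit of Husimi measures of such eigenstates. It is a probability measure supported in $1/M\le\eta\le(q+1)/M$, and its position marginal is given by (19).

Each branch of $\mathcal U$ consists of an affine change of variables, multiplication by a smooth phase, and a cutoff. It therefore transports $\mu$ to $\chi(x)^2(\kappa_a)_*\mu$, by the standard semiclassical calculus [13]. Different branches have disjoint momentum ranges, so their measures add. Since $|\lambda|^2\to1/m$, equation (4) gives the conditional invariance relation of [4] in the form

$$\mu=m\,\chi(x)^2\sum_{a\in A}(\kappa_a)_*\mu .$$

Iterate this relation $n$ times. At all preimages $\chi=1$, and there the position marginal has the constant density $1/\int\chi^2$. The initial momentum affects the final one by $O(M^{-n})$. Thus, for smooth $\phi$,

$$\int\phi\,d\mu=\frac{q^{-n}}{\int\chi^2}\sum_{a_1,\dots,a_n}\int\chi(x)^2\,\phi\Big(x,\sum_{i\le n}M^{-i}\big(a_i+g'(y_i)\big)\Big)dx+O(M^{-n}).$$

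Letting $n\to\infty$ gives $\mu=\mu_c$. Every sequence of band eigenstates has this unique limit, which is the uniform statement of the theorem. ∎

In particular, scars cannot retain a positive weight in these systems, even in the state with the smallest decay rate. Our theorem concerns fixed phase-space scales. It does not exclude enhancements near periodic orbits whose total weight tends to zero.

The proof has two specific requirements. The affine repeller and the sequence $N=mM^k$ provide the almost conserved form $G$. The generic kick provides independent phases without changing the repeller. Theorem 2 makes no assertion for the particular kick $g=0$, and the conjecture for the Chirikov standard map remains open.

In conclusion, there are fixed open chaotic maps with Fourier quantization for which both limiting laws proposed in [2] hold. The smallest decay rate converges to the classical escape rate, and every eigenstate of the leading band converges to the classical fractal measure.
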